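\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bf The Amplitude and Tilt of Fluctuations\\[.1in]
from a Thermal Holographic Screen}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
\noindent
Wang proposed that thermal fluctuations on a holographic screen seed the primordial perturbations, and estimated their size. We treat the screen as a Markov process with detailed balance and obtain the curvature spectrum $P$ with no undetermined constant. We prove that the integral of $2/P$ over e-folds is at most the entropy gained by the screen plus logarithmic terms, and that this bound is sharp. For a screen carrying the horizon entropy it gives $r\le16\epsilon$ without an inflaton. We also prove that, up to an explicit exit term, $n_s-1$ is at least twice the Bakry--\'Emery curvature of the screen dynamics. The observed red tilt then excludes several broad classes of relaxation, including Wang's two-species model with linear heat conduction. A solvable screen whose thermalization accelerates has a graceful exit and gives $n_s=0.964$ or $0.973$ with $r<0.01$.

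\section{Introduction}

Inflation \cite{Guth} traces the structure of the universe to fluctuations produced during an early accelerated expansion \cite{MC}. Their curvature spectrum has amplitude $2.1\times10^{-9}$ and is red. Planck finds $n_s=0.9649\pm0.0042$ \cite{Planck}, and a combination with ACT and DESI finds $n_s=0.974\pm0.003$ \cite{ACT}. The tensor to scalar ratio obeys $r<0.036$ \cite{BK}.

In this paper we ask which thermal holographic screens can reproduce these numbers. We begin by recalling the proposal that we build on.

Motivated by thermodynamic derivations of gravity \cite{Jacobson,Verlinde}, Wang \cite{Wang} described inflation by a Hubble size screen with a hot species $A$ and a cold species $B$. These have $N_A$ and $N_B$ degrees of freedom, and inflation stops when $B$ has warmed up. He estimated two contributions to the density perturbation,
\begin{equation}\label{wang}
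\Big(\frac{\delta\rho}{\rho}\Big)_A\sim\frac{H}{M_p}~,\qquad
\Big(\frac{\delta\rho}{\rho}\Big)_B\sim\frac{1}{\sqrt{N_B}\;d\ln T_B/dN}~,
\end{equation}
where $N$ counts e-folds. The coefficients are undetermined. The first term alone gives $r\sim1$ and no tilt, and the sign of the tilt of the second was left open.

Later work studied entropic inflation \cite{EFS}, models with two screens \cite{CS}, and other horizon or thermal sources of perturbations \cite{BMed,Hogan,GMS}; see \cite{review} for a review. These papers treat particular models. More general relations are known when inflation is driven by bulk fields. Slow roll with several fields obeys $r\le-8n_T$ \cite{SS}. Arkani-Hamed et al.\ \cite{ADNTV} related the growth of the horizon entropy to the size of the perturbations, and Boubekeur \cite{Boubekeur} used this to bound $r$ in slow roll. We are not aware of corresponding results for a general screen, or of a general criterion for the sign of its tilt.

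Our starting point is that the screen is a clock which decides when inflation ends. The curvature perturbation is the timing error of this clock. Thermodynamic uncertainty relations \cite{BS} tie the error of a clock to the entropy it produces, and this controls the amplitude. The tilt records whether the error made per e-fold grows or shrinks, and this is controlled by a curvature \cite{BE}.

The analysis rests on two assumptions. Firstly, the screen evolves as a Markov process with detailed balance. Secondly, causally separated screens evolve independently, and the curvature perturbation $\zeta$ is the fluctuation in the number of e-folds. The latter is the stochastic $\delta N$ prescription \cite{Fujita,VS,AV}. When we quote $r$ we also adopt the usual tensor spectrum,
\begin{equation}\label{tensor}
P_T=\frac{2H^2}{\pi^2M_p^2}=\frac{16}{S_{\rm dS}}~,\qquad S_{\rm dS}=\frac{8\pi^2M_p^2}{H^2}~.
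\end{equation}
Neither an inflaton nor the details of the entropic force are used.

In Section \ref{sec:bg} we state the assumptions precisely and set up two toy models. In Section \ref{sec:pert} we derive the spectrum, prove the amplitude bound (Theorem \ref{amp}), its converse (Theorem \ref{ladder}) and the tilt bound (Theorem \ref{tilt}), and then solve both models.

\section{The screen dynamics}\label{sec:bg}

We describe the general screen before turning to the toy models.

Firstly, the screen has finitely many states $x$, each representing $e^{S(x)}\ge1$ microstates. It jumps from $x$ to $y$ at the rate $w(x,y)$ per e-fold, with
\begin{equation}\label{db}
e^{S(x)}w(x,y)=e^{S(y)}w(y,x)~.
\end{equation}
The generator is $Lh(x)=\sum_yw(x,y)[h(y)-h(x)]$. The jumps need not be small, and the screen may be far from equilibrium. Except in Theorems \ref{amp} and \ref{ladder}, we also allow diffusions,
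\begin{equation}\label{diff}
Lh=e^{-S}\partial_i\big(e^SD^{ij}\partial_jh\big)~,
\end{equation}
where $D^{ij}$ is the Onsager matrix. We define
\begin{equation}
\Gamma(h,h')=L(hh')-hLh'-h'Lh~,\qquad \Gamma(h)=\Gamma(h,h)~.
\end{equation}
Thus $\Gamma(h)$ is $\sum_yw(x,y)[h(y)-h(x)]^2$ for jumps and $2D^{ij}\partial_ih\,\partial_jh$ for diffusions.

Secondly, inflation must end. The state $X_N$ starts at $x_0$ when the largest observable scale crosses the horizon. Inflation continues until the time $\tau$ at which $X_N$ first leaves a set $I$ of inflating states. We take $I$ to be connected, with at least three states and at least one way out. The mean remaining duration $u(x)$ solves
\begin{equation}\label{poisson}
Lu=-1\ \text{ in } I~,\qquad u=0\ \text{ outside } I~.
\end{equation}
We write $\bar N=u(x_0)$, and $Q(N)$ for the probability that $\tau>N$. For diffusions we assume that the process does not explode, that $u$ is smooth up to the exit surface, and that $\Gamma(u)$ is bounded.

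Thirdly, screens divide as space expands. At time $N$ comoving space is partitioned into cells, each carrying one screen, and later partitions refine earlier ones. Daughter cells inherit the state of their parent and then evolve independently. All cells start in $x_0$. The partitions are random, statistically homogeneous and isotropic, and independent of the noise on the screens.

Two points at distance $R$ share a cell with probability $\chi(k_NR)$, where $k_N$ is the comoving Hubble scale of the mean background. Here $\chi$ is continuous and integrable on $\mathbb R^3$, and $\chi(0)=1$. For example, cutting space by Poisson distributed planes gives $\chi(s)=e^{-s}$. The curvature perturbation is
\begin{equation}
\zeta(\mathbf x)=\tau(\mathbf x)-\bar N~.
\end{equation}

\paragraph{The two-species screen.}
Our first toy model is that of \cite{Wang}, completed by the simplest law of heat conduction. The Hubble rate is constant. The energies are $E_A=N_AT_A/2$ and $E_B=N_BT_B/2$, their sum is fixed, and $N_A,N_B>2$. Put $x=E_B/(E_A+E_B)$, $a=N_B/2$ and $b=N_A/2$. Then $e^S\propto x^{a-1}(1-x)^{b-1}$.

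Let the mean heat flow per e-fold be $\lambda(T_A-T_B)$. This fixes the drift $v$ in $L=D\partial_x^2+v\partial_x$. Eq.~\eqref{diff} requires $(e^SD)'=e^Sv$, which has exactly one bounded solution $D$:
\begin{equation}\label{two}
v=\frac{\lambda}{ab}\big[a(1-x)-bx\big]~,\qquad D=\frac{\lambda}{ab}\,x(1-x)~.
\end{equation}
As in \cite{Wang}, inflation ends when $(T_A-T_B)/T_A$ falls to a threshold $\eta\in(0,1)$.

\paragraph{The growing screen.}
Our second toy model belongs to a family that we call ladders. The state is an integer $n$, with $z=n/V\in[z_-,z_e]$ and $V$ large. The rates are
\begin{equation}\label{rates}
w(n,n+1)=Vf(z)~,\qquad w(n+1,n)=Vf(z)\,e^{-\alpha(z)}~,
\end{equation}
where $f$ and $\alpha$ are smooth and positive. By Eq.~\eqref{db}, each step up adds the entropy $\alpha(z)$. The lowest rung reflects, the screen starts at $z_0>z_-$, and inflation ends at $z_e$. The macroscopic trajectory $z(N)$ solves
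\begin{equation}
dz/dN=j(z)\equiv f(z)\big(1-e^{-\alpha(z)}\big)~,\qquad z(0)=z_0~.
\end{equation}

Wang suggested that degrees of freedom contribute to space only once they are thermalized, and remarked that thermalization may speed up as it proceeds. To implement both ideas, let $n$ count the newly thermalized degrees of freedom, and let each new one be activated by a collision of $m\ge2$ of these. With $\alpha$ and $g$ constant, we set
\begin{equation}\label{grow}
j=gz^m~,\qquad S=S_{\rm dS}=\alpha V(1+z)~,\qquad
\epsilon\equiv-\frac{d\ln H}{dN}=\frac{gz^m}{2(1+z)}~.
\end{equation}
The horizon area is then quantized in equal steps, as in \cite{BekM}. Since $\epsilon$ increases with $z$ without bound, the exit is graceful, and we define $z_e$ by $\epsilon=1$.

\section{Amplitude and tilt of the perturbations}\label{sec:pert}

We first express the spectrum through $u$. The mean of $\zeta$, given the history of the screen up to time $N$, is the martingale
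\begin{equation}
M_N=\min(N,\tau)+u(X_{\min(N,\tau)})-\bar N~.
\end{equation}
Its variance grows at the rate $\Gamma(u)$ until $\tau$, so
\begin{equation}\label{P}
\xi(N)\equiv\av{M_N^2}=\int_0^NP(N')\,dN'~,\qquad
P(N)\equiv\av{\Gamma(u)(X_N)\,\mathbf 1_{\tau>N}}~.
\end{equation}
Suppose that two points are separated at time $N_s$. Given their common history, their values of $\zeta$ are independent and both have mean $M_{N_s}$. Their covariance is therefore $\xi(N_s)$. This is the branching argument of \cite{AV}. Averaging over partitions gives
\begin{equation}
\av{\zeta(\mathbf x)\zeta(\mathbf y)}=\int_0^\infty P(N)\,\chi(k_N|\mathbf x-\mathbf y|)\,dN~.
\end{equation}

The function $\chi$ is positive definite, because $\sum_{ij}c_ic_j\mathbf 1_{\text{same cell}}$ is a sum of squares, one for each cell. Bochner's theorem then gives $\chi(s)=\int W(q)\frac{\sin qs}{qs}\,d\ln q$, with $W\ge0$ and $\int W\,d\ln q=1$. The dimensionless Fourier spectrum is thus
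\begin{equation}\label{fourier}
\mathcal P_\zeta(k)=\int_0^\infty P(N)\,W(k/k_N)\,dN~.
\end{equation}
The way screens divide only smooths $P$ with a kernel of unit weight, and leaves no free normalization. When $P$ varies slowly and $\epsilon\ll1$, we have $\mathcal P_\zeta(k_N)\simeq P(N)$ and $n_s-1\simeq d\ln P/dN$. We use these identifications when comparing with data.

\paragraph{The amplitude.}
Let $\Omega$ be the number of inflating states and $Z=\sum_{x\in I}e^{S(x)}$ the number of their microstates. Let $\nu_x=\sum_{y\notin I}w(x,y)$ be the exit rate and $\nu=\max_x\nu_x$. Let $\bar S(N)$ be the mean of $S(X_N)$, with $X_N$ frozen at its last inflating state after the exit.

\begin{theorem}\label{amp}
For every screen obeying Eq.~\eqref{db}, and every $0\le N_1<N_2$,
\begin{equation}\label{main}
\int_{N_1}^{N_2}\frac{2Q^2}{P}\,dN\le
\min\big\{\bar S(N_2)-\bar S(N_1)+\ln\Omega\,,\ \ln Z\big\}+\ln(1+e\nu\Delta N)~,
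\end{equation}
where $\Delta N=N_2-N_1$. The same bound holds for $\int2\tilde Q(k)^2\,\mathcal P_\zeta(k)^{-1}d\ln k$, where $\tilde Q(k)=\int_{N_1}^{N_2}Q(N)W(k/k_N)\,dN$.
\end{theorem}

\begin{proof}
Let $p_x$ be the probability that $X_N=x$ and $\tau>N$. For each connected pair $\{x,y\}\subset I$, put $F=p_xw(x,y)$ and $B=p_yw(y,x)$. The entropy production rate and the exit flux are
\[
\sigma=\sum_{\rm pairs}(F-B)\ln\frac FB~,\qquad \phi=\sum_xp_x\nu_x=-\frac{dQ}{dN}~.
\]
Averaging Eq.~\eqref{poisson} and $\Gamma(u)$ against $p_x$ gives
\begin{align*}
Q&=\sum_{\rm pairs}(F-B)(u_x-u_y)+\sum_xp_x\nu_xu_x~,\\
P&=\sum_{\rm pairs}(F+B)(u_x-u_y)^2+\sum_xp_x\nu_xu_x^2~.
\end{align*}
Apply the Cauchy--Schwarz inequality, and use $2(F-B)^2/(F+B)\le(F-B)\ln(F/B)$. The result is
\begin{equation}\label{local}
2Q^2/P\le\sigma+2\phi~.
\end{equation}

It remains to integrate the right side. Take either $\psi=0$ or $\psi=S$, and set $\mathcal H=\sum_xp_x(\psi_x-\ln p_x)\ge0$. By Eq.~\eqref{db}, $\ln(F/B)=\ln(p_x/p_y)+S_y-S_x$. The master equation then gives
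\[
\sigma+2\phi=\frac{d}{dN}\big(\bar S-\bar\psi+\mathcal H\big)
+\sum_xp_x\nu_x\ln\frac{e^{\psi_x+1}}{p_x}~,
\]
where $\bar\psi$ is defined like $\bar S$. Integrate and discard $-\mathcal H(N_1)\le0$. Apart from the change of $\bar S-\bar\psi$, what is left is
\[
\sum_xp_x(N_2)\ln\frac{e^{\psi_x}}{p_x(N_2)}
+\int_{N_1}^{N_2}\sum_xp_x\nu_x\ln\frac{e^{\psi_x+1}}{p_x}\,dN~.
\]
The weights in front of the logarithms add up to $Q_1=Q(N_1)$. By Jensen's inequality this expression is at most $Q_1\ln(A/Q_1)$, with $A=(1+e\nu\Delta N)\sum_xe^{\psi_x}$. Since $A\ge3$ and $Q_1\le1$, it is at most $\ln A$. The two choices of $\psi$ give the two entries in Eq.~\eqref{main}.

Finally, Eq.~\eqref{fourier} and the Cauchy--Schwarz inequality give
\[
\tilde Q(k)^2\le\mathcal P_\zeta(k)\int_{N_1}^{N_2}\frac{Q^2}{P}\,W(k/k_N)\,dN~.
\]
Divide by $\mathcal P_\zeta(k)$ and integrate over $\ln k$.
\end{proof}

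The step leading to Eq.~\eqref{local} is the short time uncertainty relation \cite{Otsubo}, applied to $u$. Exits are treated as in \cite{Pal}, which bounds the total variance of a first passage time. Theorem \ref{amp} resolves that variance by scale and bounds it through the entropy of the screen.

On observable scales $Q\simeq1$, since Chebyshev's inequality gives $1-Q\le\av{\zeta^2}/(\bar N-N)^2$. The left side of Eq.~\eqref{main} is then about $10^9$ per e-fold. The last logarithm is below $300$ even for $\nu\Delta N=10^{120}$. We drop it, and we drop $\ln\Omega$ when the screen is described by a few macroscopic variables. Three consequences follow.

Any thermal screen that accounts for the observed spectrum must gain an entropy of about $10^9$ per e-fold or more.

If $S$ is the horizon entropy, then $d\bar S/dN=2\epsilon S_{\rm dS}$, while Eq.~\eqref{tensor} gives $2/P=rS_{\rm dS}/8$. Hence, on average over the window with weight $S_{\rm dS}$,
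\begin{equation}\label{cons}
r\le16\epsilon=-8n_T~.
\end{equation}
The inequality of \cite{SS} thus follows from detailed balance, with no fields and with jumps of any size. Single field slow roll has $P=1/(\epsilon S_{\rm dS})$ and saturates it.

If instead $H$ is constant and the screen respects the holographic bound $Z\le e^{S_{\rm dS}}$, then at a pivot scale with power $P_*$,
\begin{equation}\label{cap}
r\le\frac{8}{N_{\rm eff}}~,\qquad N_{\rm eff}=\int Q^2\,\frac{P_*}{P}\,dN~.
\end{equation}
A spectrum that does not rise during the following 50 e-folds gives $r\le0.16$. A power law with $n_s=0.965$ over that range gives $r<0.06$. Such screens cannot realize the value $r\sim1$ suggested by the first estimate in Eq.~\eqref{wang}.

We now show that the bound cannot be improved.

\begin{theorem}\label{ladder}
For the ladder \eqref{rates}, as $V\to\infty$ with $N$ in a compact subset of $[0,\int_{z_0}^{z_e}dz/j)$,
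\begin{equation}\label{ladderP}
P(N)=\frac{\coth(\alpha/2)}{Vj}+O(V^{-2})~,\qquad
\bar S(N)-\bar S(0)=V\!\int_0^N\!\alpha j\,dN'+O(V^{1/2})~,
\end{equation}
where $\alpha$ and $j$ are evaluated on the macroscopic trajectory. Given any smooth positive functions $\hat P(N)$ and $s(N)$ on a closed interval with $\hat Ps>2$, there is a ladder with spectrum $\hat P/V$ and entropy gain $Vs$ per e-fold, at leading order in $V$.
\end{theorem}

\begin{proof}
Write $f_n=f(n/V)$, and similarly for $\alpha$ and $j$. Put $t_n=u(n)-u(n+1)$ and $c_n=Vf_nt_n$. Eq.~\eqref{poisson} becomes
\[
c_n=1+e^{-\alpha_{n-1}}c_{n-1}~,
\]
with $c=1$ on the lowest rung $n_-$. This recursion contracts by a factor $\mu=\max e^{-\alpha}<1$. Hence $c_n=(1-e^{-\alpha_n})^{-1}+O(V^{-1}+\mu^{n-n_-})$, and $u=\int_z^{z_e}dz/j+O(V^{-1})$.

It follows that $\Gamma(u)=O(V^{-1})$ everywhere. For $z\ge(z_-+z_0)/2$ we have $t_n=1/(Vj_n)+O(V^{-2})$, and so
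\[
\Gamma(u)(n)=Vf_nt_n^2+Vf_{n-1}e^{-\alpha_{n-1}}t_{n-1}^2
=\frac{\coth(\alpha_n/2)}{Vj_n}+O(V^{-2})~.
\]
In particular $\av{M_N^2}=O(V^{-1})$.

Before the exit, $\bar N-u(X_N)=N-M_N$, so $X_N/V=z(N-M_N)+O(V^{-1})$ in the region just considered. If the screen has exited or lies below that region, $|M_N|$ exceeds a positive constant. Put $\hat P(N)=\coth(\alpha/2)/j$. Taylor expansion gives, on every history,
\begin{equation}\label{path}
V\,\Gamma(u)(X_N)\mathbf 1_{\tau>N}=\hat P(N)-\hat P'(N)M_N+O(M_N^2+V^{-1})~.
\end{equation}
Averaging with $\av{M_N}=0$ proves the first formula. The second follows because $S/V$ is Lipschitz in $z$ and $\av{|M_N|}=O(V^{-1/2})$.

For the converse, note that $\alpha\coth(\alpha/2)$ maps $(0,\infty)$ smoothly and increasingly onto $(2,\infty)$. Solve $\alpha\coth(\alpha/2)=\hat Ps$, and set $j=s/\alpha$ and $z=z_0+\int_0^N j\,dN'$. This defines $f$ and $\alpha$ as functions of $z$, which we extend smoothly a little past both ends.
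\end{proof}

Letting $\hat Ps\to2$ saturates the first entry of Eq.~\eqref{main}. The second entry is saturated on the full duration of inflation if we also put $S=0$ on the lowest rung and shrink the extensions. Thus, for large screens, $P\,d\bar S/dN\ge2$ is the only general restriction relating the spectrum to the growth of entropy.

\paragraph{The tilt.}
By Theorem \ref{ladder}, the second law allows either sign of the tilt. The sign is governed by another property of the dynamics. Following Bakry and \'Emery \cite{BE}, define
\begin{equation}
\Gamma_2(h)=\tfrac12L\Gamma(h)-\Gamma(h,Lh)~.
\end{equation}
The screen has curvature at least $\kappa$ if $\Gamma_2(h)\ge\kappa\Gamma(h)$ for all $h$. This condition makes no reference to the rule that ends inflation.

By the rim we mean the inflating states with $\nu_x>0$, or the exit surface in the case of a diffusion. Let $u_R$ and $\Gamma_R$ be the suprema of $u$ and $\Gamma(u)$ on the rim.

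\begin{theorem}\label{tilt}
Suppose that the screen has curvature at least $\kappa\in\mathbb R$. For every exit rule and every $0\le N_1<N_2<\bar N-u_R$,
\begin{equation}\label{tiltbound}
e^{-2\kappa\Delta N}P(N_2)\ge P(N_1)-\max\big(1,e^{-2\kappa\Delta N}\big)\,
\frac{\Gamma_R\,\xi(N_2)}{(\bar N-u_R-N_2)^2}~.
\end{equation}
\end{theorem}

\begin{proof}
Take an inflating state off the rim. Then $Lu=-1$ there and at all neighbouring states, so $\Gamma(u,Lu)=0$. Consequently
\begin{equation}\label{key}
L\Gamma(u)=2\Gamma_2(u)\ge2\kappa\Gamma(u)~.
\end{equation}
On the event $\tau>N_1$, let $\tau'\le\tau$ be the first time $N\ge N_1$ at which the screen is on the rim. By Eq.~\eqref{key} and Dynkin's formula, the process $e^{-2\kappa(N-N_1)}\Gamma(u)(X_N)$, stopped at $\tau'$, is a bounded submartingale on $[N_1,N_2]$. Its average over this event starts at $P(N_1)$.

At time $N_2$, histories with $\tau'>N_2$ are still inflating and contribute at most $e^{-2\kappa\Delta N}P(N_2)$. On the other histories the process is at most $\max(1,e^{-2\kappa\Delta N})\Gamma_R$. These histories also satisfy
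\[
M_{\tau'}=\tau'+u(X_{\tau'})-\bar N\le-(\bar N-u_R-N_2)~.
\]
By Doob's maximal inequality, their probability is at most $\xi(N_2)/(\bar N-u_R-N_2)^2$.
\end{proof}

Apart from the exit term, Eq.~\eqref{key} says that
\begin{equation}
n_s-1=\frac{2\av{\Gamma_2(u)}}{\av{\Gamma(u)}}\ge2\kappa~.
\end{equation}
This is the counterpart for screens of the multi-field tilt formula of \cite{SS}. The proof does not use detailed balance.

The exit term is small. Take $N_1=0$, $N_2=6$ and $\bar N-u_R\ge46$. Assume only $\Gamma_R\le1$, which allows fluctuations of order one at the end of inflation. Suppose that $P\propto e^{(n_s-1)N}$ in this window, with $n_s<1$, so that $\xi(6)\le6P(0)$. For $\kappa\ge0$, Eq.~\eqref{tiltbound} gives $e^{6(n_s-1)}\ge1-6/1600$, that is,
\begin{equation}\label{nogo}
n_s>0.999~.
\end{equation}
This is at least eight standard deviations above both measurements quoted in the introduction. Conversely, $n_s=0.97$ requires $\kappa<-0.014$.

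The following screens have nonnegative curvature. They are therefore excluded for every exit rule that meets the conditions just stated.

(i) A diffusion with a concave entropy and a constant Onsager matrix, in any number of variables. Writing $h''$ and $S''$ for Hessians,
\[
\Gamma_2(h)=2\,{\rm tr}(Dh''Dh'')-2\,(D\nabla h)\cdot S''(D\nabla h)\ge0~.
\]

(ii) Any number of independent two-state units with arbitrary rates. Let $\delta_ih$ be the change of $h$ when unit $i$ flips, $w_i$ the rate of that flip, and $\bar w_i$ the rate of its reverse. Then
\[
\Gamma_2(h)=\tfrac12\sum_iw_i(w_i+3\bar w_i)(\delta_ih)^2
+\tfrac12\sum_{i\ne l}w_iw_l(\delta_i\delta_lh)^2\ge0~.
\]

(iii) The two-species screen. For $L=D\partial_x^2+v\partial_x$, direct differentiation gives
\[
\Gamma_2(h)=2\big(Dh''+\tfrac12D'h'\big)^2+\kappa(x)\Gamma(h)~,\qquad
\kappa(x)=\frac{D''}{2}-\frac{D'^2}{4D}+\frac{vD'}{2D}-v'~.
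\]
Inserting Eq.~\eqref{two}, we find
\[
\kappa(x)=\frac{\lambda}{N_AN_B}\Big[\frac{N_B-1}{x}+\frac{N_A-1}{1-x}\Big]>0~.
\]

\paragraph{The two-species spectrum.}
This model can be solved directly. The solution of Eq.~\eqref{poisson} that is regular at $x=0$ has
\[
-u'=\frac{J}{De^S}~,\qquad J(x)=\int_0^xe^S\,dx'~.
\]
Put $\theta=T_B/T_A$, $\gamma=-v'$ and $\sigma_0=v^2/D=\lambda(1-\theta)^2/\theta$. Using $e^S=(De^S)'/v$ and integrating by parts,
\[
J=\frac{De^S}{v}-\gamma\int_0^x\frac{e^S}{\sigma_0}\,dx'~.
\]
As $\sigma_0$ decreases with $x$, the last integral lies between $0$ and $J/\sigma_0(x)$. Since $\Gamma(u)=2Du'^2$, we obtain
\begin{equation}
\frac{2}{\sigma_0}\Big(1+\frac{\gamma}{\sigma_0}\Big)^{-2}\le\Gamma(u)\le\frac{2}{\sigma_0}~.
\end{equation}
In particular $\Gamma_R\le2(1-\eta)/(\lambda\eta^2)$. For $\gamma\ll\sigma_0$, along the mean trajectory,
\begin{equation}
P\simeq\frac{4}{N_B(1-\theta)\,d\ln T_B/dN}~,\qquad
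n_s-1\simeq\frac{1+\theta}{1-\theta}\,\frac{d\ln\theta}{dN}>0~.
\end{equation}
The power contains one inverse power of the heating rate, whereas the square of the second estimate in Eq.~\eqref{wang} contains two. The spread $\Delta T_B/T_B\sim N_B^{-1/2}$ used there builds up over a whole heating time. Only the part generated during one e-fold belongs to a given scale.

\paragraph{The growing screen spectrum.}
The model \eqref{grow} escapes Eq.~\eqref{nogo} because its thermalization accelerates. Define
\[
\mathcal N=\frac{z^{1-m}}{(m-1)g}~,
\]
so that $d\mathcal N/dN=-1$. At the exit, $\mathcal N=z_e/[2(m-1)(1+z_e)]<1/2$. Hence $\mathcal N$ is the number of remaining e-folds to within one half. Theorem \ref{ladder} and Eq.~\eqref{tensor} give, to leading order in $1/V$ and $\epsilon$,
\begin{equation}\label{pred}
P=\frac{\coth(\alpha/2)}{Vgz^m}~,\qquad
n_s=1-\frac{m}{(m-1)\mathcal N}~,\qquad
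r=16\epsilon\,\frac{\tanh(\alpha/2)}{\alpha/2}~.
\end{equation}
At given $\mathcal N$ the tilt depends only on the integer $m$. The area quantum $\alpha$ appears as a deficit in the consistency relation.

For $g=1$, $\alpha=\ln2$, $\mathcal N=55$ and $P=2.1\times10^{-9}$, these formulas give
\begin{center}
\begin{tabular}{ccccc}
$m$ & $n_s$ & $r$ & $V$ & $H/M_p$\\ \hline
2 & 0.964 & 0.0025 & $4.3\times10^{12}$ & $5\times10^{-6}$\\
3 & 0.973 & 0.0061 & $1.6\times10^{12}$ & $8\times10^{-6}$
\end{tabular}
\end{center}
The first row agrees with \cite{Planck} and the second with \cite{ACT}. Both satisfy the limit of \cite{BK}. Tilts proportional to $1/\mathcal N$ are familiar from inflaton models \cite{Mukhanov}; here the coefficient counts the degrees of freedom in a collision. For $\alpha\to\infty$ the power is the inverse number of steps per e-fold. This is the shot noise of a one-way process, an idea used earlier for chain inflation \cite{CMW}.

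We close this section with several comments.

Firstly, the non-Gaussianity of a ladder is also calculable. Its martingale has jumps and variance rate of order $1/V$, so $\av{M_N^4}=O(V^{-2})$ by the Burkholder--Rosenthal inequality. We have
\[
\frac{d\av{M_N^3}}{dN}=\Big\langle\Big(3M_N\Gamma(u)+\sum_yw(X_N,y)\,[u(y)-u(X_N)]^3\Big)\mathbf 1_{\tau>N}\Big\rangle~.
\]
The sum equals $-(Vj)^{-2}$ at leading order, and the first term follows from Eq.~\eqref{path}. Thus, up to $O(V^{-5/2})$ and with $P=\hat P/V$,
\begin{equation}
\frac{d\av{M_N^3}}{dN}=-P^2\tanh^2(\alpha/2)-3\xi P'~.
\end{equation}
The first term is an intrinsic skewness, equal to $-P^2/9$ per e-fold for $\alpha=\ln2$.

Now let one of three points separate at $N_1$ and the other two at $N_2>N_1$. Their correlator is $\av{M_{N_1}M_{N_2}^2}$, which by Eq.~\eqref{path} equals
\[
\av{M_{N_1}^3}-\xi(N_1)\big[P(N_2)-P(N_1)\big]
\]
to the same accuracy. Its mixed derivative in $N_1$ and $N_2$ is $(1-n_s)P(N_1)P(N_2)$. This is Maldacena's squeezed limit $f_{NL}=\frac5{12}(1-n_s)$ \cite{Maldacena}.

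Secondly, we have not derived the assumptions of Section \ref{sec:bg} or Eq.~\eqref{tensor} from a holographic dictionary, and we have not modelled reheating. In our setting a fluctuation of species $A$ matters only through its effect on the duration of inflation. A separate Newtonian potential, as postulated in \cite{Wang}, is not included. Scales are labelled by comoving distance, which is adequate when $\zeta$ is small; see \cite{AV} for the opposite case.

Thirdly, each exclusion has a definite scope. Wang did not specify a conduction law, and a conductance that rises quickly with $T_B$ avoids case (iii). A hidden sector with $N_B\gg N_A$ can exceed the holographic bound, in which case Eq.~\eqref{cap} does not apply, although Eq.~\eqref{main} still does. Theorem \ref{amp} does not cover screens with inertia, quantum coherence or external driving. A measurement of $r>-8n_T$ would rule out every screen to which Eq.~\eqref{cons} applies.

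\section{Conclusion}

We have computed the perturbations generated by a thermal holographic screen, assuming Markov dynamics with detailed balance and independent evolution of separated screens. The spectrum is the rate at which the screen accumulates uncertainty about the end of inflation.

The amplitude is bounded below by twice the inverse entropy gain per e-fold, and every smooth spectrum strictly above this bound is realized by some large screen. The tilt is bounded below by twice the curvature of the dynamics. The observed red spectrum therefore excludes linear thermalization of two species, independent bits, and concave entropies with constant transport coefficients.

A screen that grows by collisions among its thermalized degrees of freedom ends inflation gracefully and matches the measured tilt with a small tensor amplitude. It remains to find out whether a microscopic theory of the de Sitter horizon supplies transition rates of this kind.

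\begin{thebibliography}{99}
\bibitem{Guth} A.~H.~Guth, Phys.\ Rev.\ D {\bf 23}, 347 (1981).
\bibitem{MC} V.~F.~Mukhanov and G.~V.~Chibisov, JETP Lett.\ {\bf 33}, 532 (1981).
\bibitem{Planck} Planck Collaboration, arXiv:1807.06211.
\bibitem{ACT} T.~Louis et al.\ (ACT Collaboration), arXiv:2503.14452.
\bibitem{BK} BICEP/Keck Collaboration, arXiv:2110.00483.
\bibitem{Jacobson} T.~Jacobson, arXiv:gr-qc/9504004.
\bibitem{Verlinde} E.~P.~Verlinde, arXiv:1001.0785.
\bibitem{Wang} Y.~Wang, arXiv:1001.4786.
\bibitem{EFS} D.~A.~Easson, P.~H.~Frampton and G.~F.~Smoot, arXiv:1003.1528.
\bibitem{CS} Y.-F.~Cai, J.~Liu and H.~Li, arXiv:1003.4526; Y.-F.~Cai and E.~N.~Saridakis, arXiv:1011.1245.
\bibitem{BMed} R.~Brustein and A.~J.~M.~Medved, arXiv:1906.00989.
\bibitem{Hogan} C.~Hogan, arXiv:1908.07033.
\bibitem{GMS} A.~Ghoshal, A.~Mazumdar and B.~Sikorski, arXiv:2609.24998.
\bibitem{review} E.~N.~Saridakis, G.~G.~Luciano, A.~Lymperis and E.~C.~Telali, arXiv:2609.28331.
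\bibitem{SS} M.~Sasaki and E.~D.~Stewart, arXiv:astro-ph/9507001.
\bibitem{ADNTV} N.~Arkani-Hamed, S.~Dubovsky, A.~Nicolis, E.~Trincherini and G.~Villadoro, arXiv:0704.1814.
\bibitem{Boubekeur} L.~Boubekeur, arXiv:1208.0210.
\bibitem{BS} A.~C.~Barato and U.~Seifert, Phys.\ Rev.\ Lett.\ {\bf 114}, 158101 (2015); T.~R.~Gingrich, J.~M.~Horowitz, N.~Perunov and J.~L.~England, Phys.\ Rev.\ Lett.\ {\bf 116}, 120601 (2016).
\bibitem{BE} D.~Bakry and M.~\'Emery, ``Diffusions hypercontractives,'' Lecture Notes in Math.\ {\bf 1123}, 177 (1985).
\bibitem{Fujita} T.~Fujita, M.~Kawasaki, Y.~Tada and T.~Takesako, arXiv:1308.4754.
\bibitem{VS} V.~Vennin and A.~A.~Starobinsky, arXiv:1506.04732.
\bibitem{AV} K.~Ando and V.~Vennin, arXiv:2012.02031.
\bibitem{BekM} J.~D.~Bekenstein and V.~F.~Mukhanov, arXiv:gr-qc/9505012.
\bibitem{Otsubo} S.~Otsubo, S.~Ito, A.~Dechant and T.~Sagawa, arXiv:2001.07460; K.~Yoshimura, A.~Kolchinsky, A.~Dechant and S.~Ito, arXiv:2205.15227.
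\bibitem{Pal} A.~Pal, S.~Reuveni and S.~Rahav, arXiv:2103.16578.
\bibitem{Mukhanov} V.~Mukhanov, arXiv:1303.3925.
\bibitem{CMW} J.~M.~Cline, G.~D.~Moore and Y.~Wang, arXiv:1106.2188.
\bibitem{Maldacena} J.~M.~Maldacena, arXiv:astro-ph/0210603.
\end{thebibliography}

\end{document}
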